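\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\setlist[enumerate]{label=\rm(\roman*)}
\numberwithin{equation}{section}

\title[Normalized ground states of nonlinear Dirac equations]{Normalized ground states of nonlinear Dirac equations on arbitrary noncompact metric graphs with localized nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
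In this paper, we consider solutions with $\norm{u}_2=1$ and $\abs{\omega}<mc^2$ of
\[
\D u-\omega u=a\chi_\K\abs{u}^{p-2}u
\]
on a noncompact metric graph with compact core $\K$. First, for $2<p<4$, we prove that a ground state exists on every graph, for all $a,m,c>0$. This removes the smallness and topological assumptions of He and Ji. Then, for $p\geq4$, we show that there is no solution for small $a>0$, and that ground states with energy below $mc^2/2$ exist exactly when $a$ exceeds a threshold. Below this threshold, the set of couplings that admit a solution can have arbitrarily many components. Finally, for $a<0$, we settle the existence problem on every graph when $\abs{a}$ is small or large.
\end{abstract}
\maketitle

\section{Introduction}

Let $\G$ be a connected metric graph with finitely many edges, loops and multiple edges being allowed. A bounded edge $e$ is a copy of $[0,\ell_e]$, and a half-line is a copy of $[0,+\infty)$. We suppose that edges of both kinds are present. The bounded edges form the compact core $\K$, which is connected. We write $\abs{\K}$ for its total length, $\ell$ for the length of its shortest edge, and $N$ for the number of half-lines. Such graphs model waves in thin branched structures, see \cite{BK}.

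For the nonlinear Schr\"odinger equation (NLSE) with the nonlinearity confined to $\K$,
\[
-u''+\lambda u=\chi_\K\abs{u}^{p-2}u,
\]
solutions of prescribed mass are well studied. Tentarelli \cite{Te} proved that ground states exist for every mass when $2<p<4$, and that a threshold appears when $4\le p<6$. Serra and Tentarelli obtained multiplicity and non-existence results in \cite{ST1,ST2}. The cases $p=6$ and $p>6$ are treated in \cite{DT} and \cite{BCJS}.

The corresponding nonlinear Dirac equation (NLDE) is
\begin{equation}\label{eq1}
\D u-\omega u=a\chi_\K\abs{u}^{p-2}u,\qquad u=(u^1,u^2)^T:\G\to\mathbb{C}^2,
\end{equation}
where $p>2$, $a\neq0$, $\chi_\K$ is the characteristic function of $\K$, and, for given $m,c>0$,
\[
\D=-\imath c\,\sigma_1\frac{d}{dx}+mc^2\sigma_3,\qquad
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Borrelli, Carlone and Tentarelli \cite{BCT} found infinitely many solutions for $a=1$ and each fixed $\omega$ in the spectral gap $(-mc^2,mc^2)$.

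The study of \eqref{eq1} under the constraint $\norm{u}_2=1$ was begun by He and Ji \cite{HJ}, who adapted the perturbation method of Ding, Yu and Zhao \cite{DYZ}. For $2<p<4$, they obtained a solution in two situations: when $a>0$ is below a constant determined by a Gagliardo--Nirenberg--Sobolev inequality, and when $a>0$ and $\K$ is a tree in which at most one leaf carries no half-line \cite[Theorems 1.3 and 1.4]{HJ}. For $p\ge4$ and large $a$, they reached an alternative: there is a solution of mass one, or there are solutions of smaller mass for a whole interval of frequencies \cite[Theorem 1.5]{HJ}. For $4\le p<6$ and small $a$, they found a solution once the core is extended far enough along a half-line \cite[Corollary 1.8]{HJ}.

Later results concern $2<p<6$ and a large speed of light. In \cite{HJ2}, He and Ji proved existence for $a=1$ and large $c$, with a lower bound on $m$ if $p\ge 4$. Chen and Guo \cite{CG} obtained $k$ pairs of solutions for $a\ge a_k$ and $c\ge c(a)$. Both papers also treat the limit $c\to\infty$.

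In this paper, $m$, $c$ and $\G$ are arbitrary. Instead of the strongly indefinite energy, we minimize a function of the frequency $\omega$ and of the potential $V=a\chi_\K\abs{u}^{p-2}$. Three known ideas enter: the quadratic form obtained by eliminating $u^2$, as in Dolbeault, Esteban and S\'er\'e \cite{DES}; the link between optimal potentials and (NLDE), found in $\mathbb{R}^d$ by Dolbeault, Gontier, Pizzichillo and Van Den Bosch \cite{DGPV}; and the use of the frequency as a variable to reach a given mass, as in \cite{DST,DDGS} for (NLSE).

The main obstacle is that the frequency may reach $-mc^2$, with a limit supported in $\K$. The tree assumption in \cite{HJ} serves to exclude all such solutions, but on other graphs they may exist. We show that our minimizers have $u^1>0$, and that this alone excludes such a limit.

We now fix the setting, following \cite{BCT}. The space $H^1(\G)$ is the direct sum of the $H^1$ spaces of the edges. For an end of an edge $e$ at a vertex $v$, the symbol $h_e(v)_\pm$ means $h_e(0)$ if it is the initial end, and $-h_e(\ell_e)$ if it is the final end. Sums over $e\succ v$ run over all ends at $v$. The operator $\D$ is self-adjoint on
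\[
\operatorname{dom}(\D)=\Big\{u\in H^1(\G,\mathbb{C}^2):\ u^1\text{ is continuous and }\sum_{e\succ v}u^2_e(v)_\pm=0\text{ at every vertex }v\Big\}.
\]

\begin{definition}
A normalized solution is a function $u\in\operatorname{dom}(\D)$ with $\norm{u}_2=1$ that solves \eqref{eq1} for some $\omega\in(-mc^2,mc^2)$. If one exists, we call $a$ admissible. A ground state is a normalized solution that minimizes
\[
E(u)=\frac12(\D u,u)_2-\frac ap\int_\K\abs{u}^p\,dx
\]
among all normalized solutions.
\end{definition}

\begin{theorem}\label{th1}
Let $2<p<4$. For every $\G$ and all $a,m,c>0$, there exists a ground state, and its energy is less than $mc^2/2$. Up to a constant phase, every ground state satisfies $u^1>0$ on $\G$.
\end{theorem}

The range of $p$ is optimal on every graph, as the next result shows.

\begin{theorem}\label{th2}
Let $p\ge4$, and let $a_\circ$ be the infimum of the admissible $a>0$. Then $a_\circ>0$, and there exists $a_*\in[a_\circ,+\infty)$ such that:
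\begin{enumerate}
\item for $a>a_*$, the conclusions of Theorem \ref{th1} hold;
\item for $0<a<a_*$, every normalized solution has $E(u)>mc^2/2$;
\item for $a=a_*$, every normalized solution has $E(u)\ge mc^2/2$, and if $p>4$ there is a ground state with $E(u)=mc^2/2$.
\end{enumerate}
\end{theorem}

The threshold $a_*$ comes from the variational formula \eqref{eqmustar}. Its size can be estimated explicitly. Set
\[
\Theta=m^{-1}\abs{\K}^{\frac{p-6}{2}}\quad\text{if }4\le p\le6,\qquad
\Theta=m^{-1}(mc)^{\frac{6-p}{2}}\quad\text{if }p>6.
\]

\begin{theorem}\label{th3}
Let $p\ge4$.
\begin{enumerate}
\item If $p=4$, then $a_*\le N^2/(4m\abs{\K})$.
\item If $mc\abs{\K}\ge1$, then $a_*\le(N+2)^{p/2}m^{-1}\abs{\K}^{(p-6)/2}$.
\item If $mc\ell\ge1$, then $C^{-1}\Theta\le a_\circ\le a_*\le C\Theta$, where $C$ depends only on $p$ and $N$.
\end{enumerate}
\end{theorem}

The bound (i) is the analogue of the one in \cite{Te} for (NLSE). By (ii), when $4\le p<6$, any given $a>0$ is admissible as soon as the core is long enough. This contains the existence part of \cite[Corollary 1.8]{HJ}, with no smallness of $a$.

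One may expect that a single threshold separates existence from non-existence of normalized solutions when $p\geq4$. This is false.

\begin{theorem}\label{th4}
Let $p\ge4$ and $k\in\mathbb{N}$. Let $\G$ consist of a half-line and two pendant edges of length $1$ attached at its origin. If $mc$ is small enough, then the set of admissible $a>0$ has at least $k$ connected components.
\end{theorem}

We do not describe the admissible set inside $[a_\circ,a_*]$ for a general graph.

\begin{remark}\label{remcycle}
As in the theorems of \cite{HJ}, the frequency is required to lie in the gap. Outside it, solutions vanish on every half-line. For instance, suppose that $\K$ contains a simple cycle of length $L$, oriented coherently. The function equal to $(0,L^{-1/2})^T$ on the cycle and to $0$ elsewhere has mass one, and it solves \eqref{eq1} with $\omega=-mc^2-aL^{(2-p)/2}$. This is the eigenfunction of \cite[Remark 8.4]{HJ}.
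\end{remark}

The paper is organized as follows. Section \ref{sect2} rewrites \eqref{eq1} as a first-order system and introduces the class of potentials. Theorem \ref{th1} is proved in Section \ref{sect3}, Theorems \ref{th2} and \ref{th3} in Section \ref{sect4}, and Theorem \ref{th4} in Section \ref{sect5}. Section \ref{sect6} deals with $a<0$.

\section{Preliminaries}\label{sect2}

Dividing \eqref{eq1} by $c$ replaces $(m,\omega,a,E)$ by $(mc,\omega/c,a/c,E/c)$, so we take $c=1$ from now on. Multiplying $u$ by $\abs{a}^{1/(p-2)}$ then replaces $a$ by its sign $\varepsilon$, and the unit mass by
\[
\mu=\abs{a}^{2/(p-2)}.
\]
It also multiplies the energy by $\mu$. We work with this normalization, and $\varepsilon=1$ until Section \ref{sect6}.

\subsection{The first-order system}
Write $u=(f,\imath g)^T$ and $r=\abs{u}=(\abs{f}^2+\abs{g}^2)^{1/2}$. The problem becomes
\begin{gather}
f'=-(m+\omega+V)g,\qquad g'=-(m-\omega-V)f,\label{eqS}\\
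f\text{ is continuous and }\sum_{e\succ v}g_e(v)_\pm=0\text{ at every vertex }v,\label{eqK}\\
V=\varepsilon\chi_\K r^{p-2}.\label{eqV}
\end{gather}
By a \emph{solution} we mean a non-trivial, possibly complex, $L^2$ solution of \eqref{eqS}--\eqref{eqV} with $\abs{\omega}<m$. Its mass is $\int_\G r^2\,dx$. It is \emph{positive} if $f>0$ on $\G$. Put
\[
\kappa=\sqrt{m^2-\omega^2},\qquad \tau=\sqrt{\frac{m-\omega}{m+\omega}},\qquad\text{so that}\quad m-\omega=\frac{2m\tau^2}{1+\tau^2}.
\]
On a half-line $\mathcal H$, every solution has the form
\begin{equation}\label{eqH}
(f,g)=f(0)e^{-\kappa x}(1,\tau),\qquad \int_{\mathcal H}r^2\,dx=\frac{r(0)^2}{2\kappa}.
\end{equation}

\begin{lemma}\label{lemr}
Let $(f,g)$ solve \eqref{eqS} on a bounded edge $e$, with $\omega\in\mathbb{R}$ and $V$ real and continuous. Then
\[
r(x)\le e^{m\abs{x-y}}r(y)\quad\text{for }x,y\in e,\qquad \max_e r^2\le(2m+\ell_e^{-1})\int_e r^2\,dx .
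\]
\end{lemma}
\begin{proof}
From \eqref{eqS} we get $(r^2)'=-4m\Re(\bar fg)$, so $\abs{(r^2)'}\le2mr^2$. The first bound follows by Gronwall's lemma. For the second, $\max_e r^2$ is at most the mean of $r^2$ plus $\int_e\abs{(r^2)'}\,dx$.
\end{proof}

In particular, a solution of mass $\mu$ satisfies
\begin{equation}\label{eqR}
R^2\le(2m+\ell^{-1})\mu,\qquad\text{where }R:=\norm{r}_{L^\infty(\K)}.
\end{equation}
By \eqref{eqS} and the Arzel\`a--Ascoli theorem, any sequence of solutions with $m$ and $\mu$ bounded therefore has a subsequence that converges in $C^1$ on each bounded edge.

\begin{lemma}\label{lempos}
Let $V$ be real and continuous on each edge. Let $(f,g)\not\equiv0$ be a real pair satisfying \eqref{eqS} and \eqref{eqK}, with $f\ge0$. If $m+\omega+V>0$ wherever $r>0$, then $f>0$ on $\G$.
\end{lemma}
\begin{proof}
Suppose that $f(v)=0$. If $v$ is interior to an edge, we regard it as a vertex of degree two. Along each edge at $v$, the outgoing derivative of $f$ equals $-(m+\omega+V)g_e(v)_\pm$ and is non-negative. The assumption on $V$ gives $g_e(v)_\pm\le0$. By \eqref{eqK}, all these numbers vanish, and Lemma \ref{lemr} shows that $r=0$ near $v$. Thus the zero set of $f$ is open and closed, and $r$ vanishes on it. Since $\G$ is connected, this contradicts $(f,g)\not\equiv0$.
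\end{proof}

\subsection{The class of potentials}
Set $q=p/(p-2)$. Let $\cC$ be the set of functions $V\ge0$, defined edge by edge, that vanish on the half-lines and satisfy
\[
V(x)\le e^{(p-2)m\abs{x-y}}V(y)\quad\text{whenever $x,y$ lie in the same bounded edge.}
\]
This is a closed convex cone in $L^\infty(\G)$. On $\cC$, the $L^q$ norm controls the $L^\infty$ norm and the Lipschitz constant on each edge. Hence $L^q$-bounded subsets of $\cC$ are relatively compact in $L^\infty(\G)$.

Let $X$ be the space of functions in $H^1(\G,\mathbb{C})$ that are continuous at the vertices. For $\abs{\omega}<m$ and $V\in\cC$, define
\begin{gather*}
Q_{\omega,V}(h)=\int_\G\Big(\frac{\abs{h'}^2}{m+\omega+V}+(m-\omega-V)\abs{h}^2\Big)dx,\\
\lambda(\omega,V)=\inf\Big\{Q_{\omega,V}(h):h\in X,\ \int_\K\abs{h}^2dx=1\Big\},
\end{gather*}
and let $\cM=\{(\omega,V)\in(-m,m)\times\cC:\lambda(\omega,V)\le0\}$.

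\begin{lemma}\label{lemQ}
\begin{enumerate}
\item The infimum $\lambda(\omega,V)$ is attained by a real function, and $\lambda$ is continuous. On $\cM$ we have $\norm{V}_\infty\ge m-\omega$.
\item If $\lambda(\omega,V)=0$, $f\in X$ and $Q_{\omega,V}(f)=0$, then $f$ and $g=-f'/(m+\omega+V)$ satisfy \eqref{eqS} and \eqref{eqK}.
\item For every solution, $Q_{\omega,V}(f)=0$, $f\not\equiv0$ on $\K$, and $(\omega,V)\in\cM$.
\item In {\rm(ii)}, $f$ is a constant multiple of a strictly positive function.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The form $Q_{\omega,V}(h)+\norm{V}_\infty\int_\K\abs{h}^2dx$ is equivalent to $\norm{h}_{H^1}^2$, locally uniformly in $(\omega,V)$, and $X$ embeds compactly in $L^2(\K)$. So minimizers exist and are locally uniformly bounded in $X$. They can be taken real, since the coefficients are real. The coefficients depend continuously on $(\omega,V)$ in $L^\infty$, and hence $\lambda$ is continuous. The last claim follows from $\lambda(\omega,V)\ge m-\omega-\norm{V}_\infty$.

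(ii) Since $Q_{\omega,V}\ge0$ on $X$, we have $\int_\G(-g\bar h'+(m-\omega-V)f\bar h)\,dx=0$ for all $h\in X$. Test functions supported inside an edge give the second equation in \eqref{eqS}. Integration by parts then gives the condition on $g$ in \eqref{eqK}.

(iii) Lemma \ref{lemr} shows that $V\in\cC$. Multiplying the second equation in \eqref{eqS} by $\bar f$ and integrating by parts gives $Q_{\omega,V}(f)=0$. If $f$ vanished on $\K$, this identity would force $f\equiv0$, and then $g\equiv0$.

(iv) The null vectors of the non-negative form $Q_{\omega,V}$ form a vector space. If $f\ne0$ is one of them, so is $\abs{f}$, and $\abs{f}>0$ by (ii) and Lemma \ref{lempos}. A space whose non-zero elements vanish nowhere has dimension at most one. Hence $f$ is a multiple of $\abs{f}$.
\end{proof}

Finally, define
\begin{equation}\label{eqmustar}
\cE_\mu(\omega,V)=\frac{\mu\omega}{2}+\frac1{2q}\int_\K V^q\,dx,\qquad
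\mu_*=\inf_{(\omega,V)\in\cM}\frac{1}{q(m-\omega)}\int_\K V^q\,dx .
\end{equation}
Then $\inf_\cM\cE_\mu<m\mu/2$ if and only if $\mu>\mu_*$. For a solution of mass $\mu$, we have $(\D u,u)_2=\omega\mu+\int_\K r^p\,dx$, and so
\begin{equation}\label{eqE}
E(u)=\cE_\mu(\omega,V).
\end{equation}

\section{Proof of Theorem \ref{th1}}\label{sect3}

The first three results of this section hold for every $p>2$. We begin with the lemma that replaces the topological assumption.

\begin{lemma}\label{lemedge}
For every $\mu>0$, there exists $\omega_\mu\in(-m,m)$ such that all positive solutions of mass at most $\mu$ have $\omega>\omega_\mu$.
\end{lemma}
\begin{proof}
Otherwise, there are positive solutions $(f_n,g_n)$ of mass at most $\mu$ with $\omega_n\to-m$. Along a subsequence, they converge in $C^1$ on each bounded edge to a real pair $(f,g)$ with $f\ge0$. By \eqref{eqH}, $r_n(0)^2\le2\kappa_n\mu\to0$ on every half-line. Therefore $(f,g)$, extended by zero, satisfies \eqref{eqS}--\eqref{eqV} with $\omega=-m$.

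By Lemma \ref{lemQ}, $\norm{V_n}_\infty\ge m-\omega_n\to2m$, so $(f,g)\not\equiv0$. Wherever $r>0$, we have $m+\omega+V=r^{p-2}>0$. Lemma \ref{lempos} now gives $f>0$ on $\G$, although $f=0$ on the half-lines.
\end{proof}

\begin{lemma}\label{lemmin}
Let $\omega_0\in(-m,m)$, and suppose that the infimum of $\cE_\mu$ on $\cM\cap\{\omega\ge\omega_0\}$ is less than $m\mu/2$. Then it is attained. For every minimizer $(\omega,V)$, we have $\lambda(\omega,V)=0$, and there is a real solution with frequency $\omega$ and $\chi_\K r^{p-2}=V$. Its mass is at most $\mu$, and equals $\mu$ if $\omega>\omega_0$.
\end{lemma}
\begin{proof}
Along a minimizing sequence, the frequencies stay in a compact subset of $(-m,m)$ and the potentials are bounded in $L^q$. By the compactness in $\cC$ and the continuity of $\lambda$, a minimizer $(\omega,V)$ exists, and $V\ne0$ by Lemma \ref{lemQ}(i). If $\lambda(\omega,V)$ were negative, $(\omega,(1-t)V)$ would be a better competitor for small $t>0$. So $\lambda(\omega,V)=0$.

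Take a real $f\ne0$ with $Q_{\omega,V}(f)=0$, and let $g$ be as in Lemma \ref{lemQ}(ii). Since $Q_{\omega,V}(f)=0$ implies $\int_\K Vf^2dx>0$, we may scale $(f,g)$ so that
\begin{equation}\label{eqA}
\int_\K Vr^2\,dx=\int_\K V^q\,dx=:A .
\end{equation}
Put $M=\int_\G r^2dx$ and $W=\chi_\K r^{p-2}$. Then $W^{q-1}=r^2$ on $\K$, and $W\in\cC$ by Lemma \ref{lemr}.

Let $Z=\theta W-sV$ with $\theta\in\{0,1\}$ and $s\in\mathbb{R}$. Let $\nu\in\mathbb{R}$, with $\nu\ge0$ if $\omega=\omega_0$. For small $t>0$, we have $V+tZ\in\cC$ and $\omega+t\nu\in[\omega_0,m)$. Moreover,
\[
\frac{d}{dt}Q_{\omega+t\nu,V+tZ}(f)\Big|_{t=0}=-\nu M-\int_\K r^2Z\,dx .
\]
If this derivative is negative, then $(\omega+t\nu,V+tZ)\in\cM$ for small $t>0$. Minimality thus yields
\begin{equation}\label{eqimp}
\nu M+\int_\K W^{q-1}Z\,dx>0\quad\Longrightarrow\quad\nu\mu+\int_\K V^{q-1}Z\,dx\ge0 .
\end{equation}

First take $\nu=0$, $\theta=1$, and let $s$ increase to $A^{-1}\int_\K W^qdx$. We obtain $\int_\K V^{q-1}W\,dx\ge\int_\K W^qdx$. Together with \eqref{eqA}, this gives
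\[
\int_\K(V^{q-1}-W^{q-1})(V-W)\,dx\le0 .
\]
Hence $V=W$, and $(f,g)$ is a solution.

Next take $\theta=0$ in \eqref{eqimp}, and let $s$ increase to $\nu M/A$. We obtain $\nu\mu\ge\nu M$. The choice $\nu=1$ gives $M\le\mu$. If $\omega>\omega_0$, the choice $\nu=-1$ gives $M\geq\mu$.
\end{proof}

\begin{theorem}\label{th31}
Let $p>2$. If $\mu>\mu_*$, there is a solution of least energy among those of mass $\mu$. Its energy is $\min_\cM\cE_\mu<m\mu/2$, and every such solution is positive up to a constant phase. If $\mu\le\mu_*$, every solution of mass $\mu$ has $E(u)\ge m\mu/2$, with strict inequality if $\mu<\mu_*$.
\end{theorem}
\begin{proof}
The last claim follows from Lemma \ref{lemQ}(iii), \eqref{eqmustar} and \eqref{eqE}.

Let $\mu>\mu_*$. Then Lemma \ref{lemmin} applies for all $\omega_0\le\omega_\mu$ close enough to $-m$. By Lemma \ref{lemQ}(iv), the solution it provides is positive up to sign. Its mass is at most $\mu$, so Lemma \ref{lemedge} gives $\omega>\omega_\mu\ge\omega_0$. Therefore the mass equals $\mu$. Moreover, the minimum on $\cM\cap\{\omega\ge\omega_0\}$ is attained in $\{\omega>\omega_\mu\}$. It is thus independent of $\omega_0$, and it equals $\inf_\cM\cE_\mu$.

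By Lemma \ref{lemQ}(iii) and \eqref{eqE}, no solution of mass $\mu$ has lower energy. Any solution of mass $\mu$ with the same energy gives a minimizer $(\omega,V)$. Hence $\lambda(\omega,V)=0$, and Lemma \ref{lemQ}(iv) applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
It remains to show that $\mu_*=0$. Let $h=1$ on $\K$ and $h=e^{-\kappa x}$ on the half-lines, and let $V=(m-\omega+N\tau/\abs{\K})\chi_\K\in\cC$. Each half-line contributes $\tau$ to $Q_{\omega,V}(h)$, so $Q_{\omega,V}(h)=0$. For all $p>2$ and $\abs{\omega}<m$, it follows that
\begin{equation}\label{eqtest}
\mu_*\le\frac{\abs{\K}}{q(m-\omega)}\Big(m-\omega+\frac{N\tau}{\abs{\K}}\Big)^q .
\end{equation}
As $\omega\to m$, that is, as $\tau\to0$, the right-hand side is asymptotic to
\begin{equation}\label{eqasym}
\frac{N^q\abs{\K}^{1-q}}{2mq}\,\tau^{q-2}.
\end{equation}
For $p<4$ we have $q>2$, and so $\mu_*=0$.
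\end{proof}

\section{Proofs of Theorems \ref{th2} and \ref{th3}}\label{sect4}

We first establish a non-existence estimate, in the spirit of those in \cite{Te,ST2} for (NLSE). Recall that $R$ is defined in \eqref{eqR}.

\begin{lemma}\label{lemnon}
For $p>2$, every solution satisfies
\begin{equation}\label{eqgrad}
\norm{f'}_2^2\le2^{p/2}(2m+R^{p-2})\int_\K\abs{f}^p\,dx .
\end{equation}
If $p\ge4$ and the mass is $\mu$, then, with the convention $r^0=1$,
\begin{equation}\label{eqnon}
1\le2^{2+p/2}\mu\,(2m+R^{p-2})\int_\K r^{p-4}\,dx .
\end{equation}
\end{lemma}
\begin{proof}
The identity $Q_{\omega,V}(f)=0$ implies
\begin{equation}\label{eqgf}
\int_\G(m+\omega+V)\abs{g}^2\,dx\le\int_\K V\abs{f}^2\,dx .
\end{equation}
Hence $\int_\K r^pdx\le2\int_\K r^{p-2}\abs{f}^2dx$, and H\"older's inequality gives $\int_\K r^pdx\le2^{p/2}\int_\K\abs{f}^pdx$. The right-hand side of \eqref{eqgf} is at most $\int_\K r^pdx$, and $\abs{f'}^2\le(2m+R^{p-2})(m+\omega+V)\abs{g}^2$. This proves \eqref{eqgrad}.

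Integrating $(\abs{f}^2)'$ along a simple path to infinity, we get $\norm{f}_\infty^4\le4\mu\norm{f'}_2^2$. For $p\ge4$, we also have $\int_\K\abs{f}^pdx\le\norm{f}_\infty^4\int_\K r^{p-4}dx$. Combining these with \eqref{eqgrad} and dividing by $\norm{f}_\infty^4$ gives \eqref{eqnon}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Set $a_*=\mu_*^{(p-2)/2}$, which is finite by \eqref{eqtest}. By \eqref{eqR}, the right-hand side of \eqref{eqnon} tends to $0$ with $\mu$. So $a_\circ>0$. Theorem \ref{th31} gives $a_\circ\le a_*$, (i), (ii) and the first part of (iii).

Let $p>4$ and $\mu_n\downarrow\mu_*$. Take the positive solutions of mass $\mu_n$ given by Theorem \ref{th31}. By Lemma \ref{lemedge}, $\omega_n>\omega_{\mu_1}$. Their energy bound reads $\int_\K V_n^qdx<q\mu_n(m-\omega_n)$. If $\omega_n\to m$ along a subsequence, then $R_n\to0$ because $V_n\in\cC$, and this contradicts \eqref{eqnon}. So we may assume that $\omega_n\to\omega\in(-m,m)$. By \eqref{eqH} and the compactness on $\K$, a subsequence converges to a solution of mass $\mu_*$ with $E(u)\le m\mu_*/2$. By the first part of (iii), equality holds and this solution has least energy.
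\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
The statements are invariant under the reduction to $c=1$.

(i) Take $q=2$ in \eqref{eqasym}.

(ii) Choose $\tau=(m\abs{\K})^{-1}\le1$. Then $m\tau^2\le m-\omega\le2m\tau^2$, and \eqref{eqtest} gives $\mu_*\le(N+2)^q\abs{\K}(m\abs{\K}^2)^{1-q}$. Now raise both sides to the power $(p-2)/2$.

(iii) Below, $C_p$ denotes constants that depend only on $p$. For $p\le6$, the upper bound follows from (ii). For $p>6$, take $\omega=0$, and let $V=(\pi^2+1)m\,e^{(p-2)(1-mx)}$ on one bounded edge and $V=0$ elsewhere. Let $h=\sin(\pi mx)$ on the part $[0,1/m]$ of that edge and $h=0$ elsewhere. Then $V\in\cC$, $Q_{0,V}(h)\le0$ and $\int_\K V^qdx\le C_pm^{q-1}$. Hence $\mu_*\le C_pm^{q-2}$, that is, $a_*\le C_p\Theta$.

For the lower bound, note that $\Theta\le m^{(4-p)/2}$, since $m\abs{\K}\ge1$. Suppose that $a=\mu^{(p-2)/2}\le\Theta$ is admissible. By \eqref{eqR}, $R^2\le3m\mu$, and so $R^{p-2}\le C_pm$. Moreover,
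\[
\int_\K r^{p-4}dx\le
\begin{cases}
\abs{\K}^{(6-p)/2}\mu^{(p-4)/2}&\text{if }p\le6,\\
(3m\mu)^{(p-6)/2}\mu&\text{if }p>6.
\end{cases}
\]
In both cases, \eqref{eqnon} becomes $1\le C_pa/\Theta$.
\end{proof}

\section{Proof of Theorem \ref{th4}}\label{sect5}

We parametrize the two pendant edges from their free ends, where \eqref{eqK} requires $g=0$. For $z\in\mathbb{C}$, solve \eqref{eqS} with $V=r^{p-2}$ and $(f,g)(0)=(z,0)$, and denote the value at $x=1$ by $(\xi(z),\eta(z))$. Multiplying $z$ by a phase multiplies $\xi$ and $\eta$ by the same phase. For real $z$, both are real, odd in $z$, and of class $C^1$ in $(z,m,\omega)$. Solutions on $\G$ correspond to pairs $(z_1,z_2)\ne0$ such that
\begin{equation}\label{eqY}
\xi(z_1)=\xi(z_2)=:F,\qquad\eta(z_1)+\eta(z_2)=\tau F .
\end{equation}
On the half-line, $(f,g)=Fe^{-\kappa x}(1,\tau)$.

For $m=\omega=0$, we have $r\equiv\abs{z}$, and the two functions are
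\[
\xi_0(z)=z\cos\abs{z}^{p-2},\qquad\eta_0(z)=z\sin\abs{z}^{p-2}.
\]
The real zeros of $\xi_0$ are $0$ and $\pm s_j$, where $s_j=(j\pi-\pi/2)^{1/(p-2)}$ and $j\ge1$. At these points,
\begin{equation}\label{eqsign}
\abs{\eta_0(\pm s_j)}=s_j,\qquad\xi_0'(\pm s_j)\,\eta_0'(\pm s_j)=-(p-2)s_j^{p-2}<0 .
\end{equation}

\textbf{Step 1.} Fix $j$ and take $\omega=0$. By \eqref{eqsign} and the implicit function theorem, for small $m$ the function $\xi$ has a zero $z$ near $s_j$. The pair $(z,-z)$ satisfies \eqref{eqY} with $F=0$. The mass of this solution tends to $2s_j^2$ as $m\to0$.

\textbf{Step 2.} Fix $\mu>0$ different from all the numbers $2s_j^2$. We claim that there is no solution of mass $\mu$ when $m$ is small. Suppose that such solutions exist for a sequence $m\to0$, whose index we omit. By \eqref{eqR}, we may assume that $z_i\to z_i^0$ for $i=1,2$. By \eqref{eqH}, $\abs{F}^2(1+\tau^2)\le2m\mu\to0$. Thus
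\[
\xi_0(z_1^0)=\xi_0(z_2^0)=0,\qquad\eta_0(z_1^0)+\eta_0(z_2^0)=0 .
\]
It follows that $z_2^0=-z_1^0$, and that $\abs{z_1^0}$ is either $0$ or some $s_j$. In the first case $R\to0$ and $m\to0$, which contradicts \eqref{eqnon}. So $\abs{z_1^0}=s_j$.

If $F=0$ along a subsequence, all the mass lies in $\K$, and $\mu=2s_j^2$, which was excluded. Hence we may assume $F>0$ after a change of phase. Then \eqref{eqY} forces $z_1$ and $z_2$ to be real. Both $z_1$ and $-z_2$ tend to $z_1^0=\pm s_j$. The mean value theorem and \eqref{eqsign} give, for small $m$,
\[
\big(\xi(z_1)-\xi(-z_2)\big)\big(\eta(z_1)-\eta(-z_2)\big)\le0 .
\]
By \eqref{eqY} and oddness, this product equals $2\tau F^2>0$. The claim is proved.

For small $m$, Step 1 gives solutions with masses near $2s_1^2,\dots,2s_k^2$. Step 2 excludes the masses $s_j^2+s_{j+1}^2$, $1\le j<k$, which separate them. This proves Theorem \ref{th4}. \qed

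\section{The negative case}\label{sect6}

We now take $a<0$, so that $\varepsilon=-1$. This is the equation of \cite[Section 8]{HJ}, with $\omega$ replaced by $-\omega$. The analogue of Theorem \ref{th1} fails here, and the topology of $\G$ matters.

\begin{theorem}\label{thneg}
Let $p>2$.
\begin{enumerate}
\item On every graph, all $a<0$ with $\abs{a}$ large enough are admissible.
\item Suppose that $\K$ contains a cycle, or that $p<4$ and two different vertices carry half-lines. Then all $a<0$ close enough to $0$ are admissible. In every other case, none of them is.
\item Let $\G$ consist of a half-line and a loop of length $1$. If $mc$ is small enough, then $a=-\pi c$ is not admissible.
\end{enumerate}
\end{theorem}

The existence statements in (ii) go back to \cite[Theorems 8.1 and 8.3]{HJ}, and we include short proofs. The non-existence statement shows that the last assertion of \cite[Theorem 8.1]{HJ} must be restricted to $p<4$. By (iii), the ranges in (i) and (ii) need not meet. We do not know whether they always meet when $p<4$ and two vertices carry half-lines.

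\begin{proof}[Proof of Theorem \ref{thneg}{\rm(i)}]
We use the Poincar\'e--Miranda theorem \cite{Ku}: a continuous map from a box in $\mathbb{R}^n$ to $\mathbb{R}^n$ has a zero if, for each $i$, its $i$-th component takes opposite signs on the two faces orthogonal to the $i$-th axis.

Reversing an edge only changes the sign of $g$. So we may erase every vertex at which two bounded edges and nothing else meet. Number the remaining bounded edges $e_1,\dots,e_J$, with the loops last. Let $\ell_j$ be their lengths, and put $d_j=(2J)^{-j}$.

On a bounded edge, real solutions conserve
\[
P=r^p+\frac p2\big((m-\omega)f^2-(m+\omega)g^2\big),
\]
and the polar angle $\phi$ of $(f,g)$ satisfies $\phi'=\omega-r^{p-2}-m\cos2\phi$. Let $\Sigma_\rho=\{P=\rho^p\}$ with $\rho$ large. Uniformly for $\abs{\omega}\le m$, we have $r^{p-2}=\rho^{p-2}+O(1)$ on $\Sigma_\rho$, and hence $\phi'=-\rho^{p-2}+O(1)$. For large $r$, $P$ increases with $r$ and with $\abs{g}$. So $\Sigma_\rho$ meets each ray from the origin exactly once.

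Take a large number $\Lambda$, and let $n_j$ be the integer part of $\ell_j\Lambda^{p-2}(1+d_j^2)^{(p-2)/2}/(2\pi)$. The unknown $\rho_j$ ranges over the interval
\[
\abs{\ell_j\rho_j^{p-2}-2\pi n_j}\le C_0,
\]
where $C_0$ is independent of $\Lambda$ and is chosen below. Thus $\rho_j/\Lambda\to(1+d_j^2)^{1/2}$ as $\Lambda\to\infty$. For $0\le F\le\Lambda$, there is a unique $\Gamma_j(F)>0$ with $(F,\pm\Gamma_j(F))\in\Sigma_{\rho_j}$. It is continuous in $(F,\rho_j,\omega)$, and, uniformly,
\[
\Gamma_j(F)/\Lambda=\big(1+d_j^2-F^2/\Lambda^2\big)^{1/2}+o(1).
\]
We restrict the frequency to $\omega\le\omega_1$, where $\tau(\omega_1)=8J$. At each end of each $e_j$, we prescribe a point of $\Sigma_{\rho_j}$, according to the type of the vertex $v$.

\begin{enumerate}[label=(\alph*)]
\item \emph{$v$ has degree one.} We take $g=0$ and $f>0$.
\item \emph{$v$ carries $N_v\ge1$ half-lines.} We introduce an unknown $t_v\in[\Lambda/(2N),4J\Lambda]$ and set $(f,g)=t_ve^{-\kappa x}(1/\tau,1)$ on these half-lines. At the bounded ends, we take $f=t_v/\tau\le\Lambda/2$ and $g_\pm=-\Gamma_j(t_v/\tau)\in(-2\Lambda,-\Lambda/2)$. There are between $1$ and $2J$ bounded ends. So $\Phi_v:=\sum_{e\succ v}g_e(v)_\pm$ is negative at $t_v=\Lambda/(2N)$ and positive at $t_v=4J\Lambda$.
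\item \emph{$v$ carries no half-line and has degree at least three.} We introduce an unknown $t_v\in[0,\Lambda]$ and take $f=t_v$ at all ends. The edge $e_j$ of smallest index at $v$ is not a loop. We take $g_\pm=-\Gamma_j(t_v)$ on it, and $g_\pm=\Gamma_i(t_v)$ at the ends of the other edges $e_i$. Define $\Phi_v$ as in (b). At $t_v=0$, we have $\Phi_v/\Lambda\ge2-\sqrt5/2+o(1)>0$. At $t_v=\Lambda$, we have $\Phi_v/\Lambda\le(2J-1)d_{j+1}-d_j+o(1)<0$.
\end{enumerate}

Let $\alpha_j,\beta_j\in[-\pi/2,\pi/2]$ be the polar angles of the points prescribed at the initial and final ends of $e_j$. Solve the equation on $e_j$ from the initial point, and let $\phi_j$ be the continuous polar angle with $\phi_j(0)=\alpha_j$. Then
\[
\Psi_j:=\beta_j-\phi_j(\ell_j)-2\pi n_j=\ell_j\rho_j^{p-2}-2\pi n_j+O(1),
\]
where the error is bounded independently of $\Lambda$ and $C_0$. We choose $C_0$ larger than this bound, and then fix $\Lambda$ large. Now $\Psi_j$ takes opposite signs at the two ends of the range of $\rho_j$. If $\Psi_j=0$, the trajectory ends at the prescribed final point.

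Let $M$ be the mass of the function so constructed. All of $\Phi_v$, $\Psi_j$ and $M$ are continuous in the unknowns $(t_v)$, $(\rho_j)$ and $\omega$. Let $\bar\mu$ be the maximum of $M$ for $\omega=\omega_1$, and let $\mu>\bar\mu$. By \eqref{eqH}, $M\ge\Lambda^2/(8N^2\kappa)$. So there is $\omega_2\in(-m,\omega_1)$ such that $M>\mu$ whenever $\omega=\omega_2$. The Poincar\'e--Miranda theorem, applied with $\omega\in[\omega_2,\omega_1]$, gives a common zero of all $\Phi_v$, all $\Psi_j$ and $M-\mu$. This is a solution of mass $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thneg}{\rm(ii)}]
If $\K$ contains a simple cycle of length $L$, the function of Remark \ref{remcycle} has its frequency in the gap for $-2mc^2L^{(p-2)/2}<a<0$. Assume from now on that $\K$ is a tree.

Replace $(f,g,\omega)$ by $(g,f,-\omega)$. This gives \eqref{eqS} with $V=\chi_\K r^{p-2}$, but with the roles of $f$ and $g$ exchanged in \eqref{eqK}. Accordingly, replace $X$ by the space of $h\in H^1(\G,\mathbb{C})$ with $\sum_{e\succ v}h_e(v)_\pm=0$ at every vertex. Lemma \ref{lemQ}(i)--(iii), Lemma \ref{lemmin} and \eqref{eqgrad} remain valid, because their proofs use the vertex conditions only when integrating by parts.

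Let $p<4$, and let $v\ne w$ carry half-lines. Orient the path from $v$ to $w$ coherently, and let $L$ be its length. Take $h=1$ on the path, $h=-e^{-\kappa x}$ on one half-line at $v$, $h=e^{-\kappa x}$ on one half-line at $w$, and $h=0$ elsewhere. Take $V=m-\omega+2\tau/L$ on the path and $V=0$ elsewhere. Then $Q_{\omega,V}(h)=0$. Letting $\omega\to m$ as in \eqref{eqasym}, we see that Lemma \ref{lemmin} applies with $\omega_0=0$, for every $\mu>0$. If the minimizer had $\omega=0$, Lemma \ref{lemQ}(i) would give $R^{p-2}\ge m$. By \eqref{eqR}, this is impossible for small $\mu$. So the solution has mass $\mu$.

For non-existence, consider a solution of mass $\mu\le1$, and set $S=\norm{f}_{L^\infty(\K)}>0$. A point $x$ interior to a bounded edge splits $\K$ into two parts. Integrating $f'$ over one part $T$ and using the vertex conditions, we obtain
\[
\abs{f(x)}\le\norm{f'}_{L^1(\K)}+\sum_{\mathcal H\text{ attached to }T}\abs{f_{\mathcal H}(0)} .
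\]
Since $\abs{f_{\mathcal H}(0)}^4\le4\mu\norm{f'}_2^2$, \eqref{eqR} and \eqref{eqgrad} give, with $C$ independent of the solution,
\[
1\le CS^{p/2-1}+C\mu^{1/4}S^{p/4-1},\qquad S\le C\sqrt\mu .
\]
For $p\ge4$, this is impossible when $\mu$ is small. If all half-lines start at one vertex, we can always choose $T$ to carry none of them. The term containing $\mu^{1/4}$ is then absent, and we reach a contradiction for every $p>2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thneg}{\rm(iii)}]
We return to the original variables, so $V=-r^{p-2}$ on the loop $[0,1]$. Suppose that solutions of mass $\mu=\pi^{2/(p-2)}$ exist for a sequence $m\to0$. By \eqref{eqK} and \eqref{eqH},
\[
f(0)=f(1)=:F,\qquad g(1)-g(0)=\tau F,\qquad\abs{F}^2(1+\tau^2)\le2m\mu\to0 .
\]
A subsequence therefore converges on $[0,1]$ to a solution of the system with $m=\omega=0$ that has equal values at both ends. This limit has a constant modulus $\rho$ with $\rho^{p-2}\le\pi$, and it rotates by the angle $\rho^{p-2}$ over $[0,1]$. Hence $\rho=0$, that is, $R\to0$.

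On the loop, $r>0$ by Lemma \ref{lemr}. The identity $(r^2)'=-4m\Re(\bar fg)$ gives $\abs{V'g}\le2(p-2)m\abs{V}\abs{f}$. Consequently,
\[
\abs{f''}=\abs{-V'g+(m+\omega+V)(m-\omega-V)f}\le o(1)\abs{f}.
\]
Since $f-F$ vanishes at both ends, we get $\norm{f-F}_{L^\infty(0,1)}\le o(1)\norm{f}_{L^\infty(0,1)}$. We may assume $F\ge0$, and then $\Re f\ge F/2$ on the loop for small $m$. It follows that
\[
\tau F=\Re\big(g(1)-g(0)\big)=-\int_0^1(m-\omega+\abs{V})\,\Re f\,dx\le0 .
\]
Thus $F=0$, and all the mass lies on the loop. This contradicts $R\to0$.
\end{proof}

\end{document}
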